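# A short geometric proof that $\mathbb{CP}^2$-bundles generate oriented bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Führing proved that every closed oriented manifold of positive dimension is bordant to a $\mathbb{CP}^2$-bundle with structure group $PU(3)\rtimes\mathbb Z_2$. We give a short proof. The classical generators of the oriented bordism ring are $\mathbb{CP}^n$-bundles, and one explicit bordism, applied repeatedly, lowers $n$ to $2$.

## 1. Introduction

Manifolds are smooth and may be disconnected or empty. We write $\Omega_*$ and $\mathfrak N_*$ for the oriented and unoriented bordism rings.

Let $G_n=T^{n+1}\rtimes\mathbb Z_2$ be the group of real-linear maps of $\mathbb C^{n+1}$ generated by the diagonal unitary matrices and complex conjugation. A **split $\mathbb{CP}^n$-bundle** is a bundle
$$P\times_{G_n}\mathbb{CP}^n\longrightarrow B,$$
where $P$ is a principal $G_n$-bundle over a closed manifold $B$. For example, the projectivisation of a sum of complex line bundles is split. We do not require $B$ to be orientable.

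**Theorem 1.** *Every closed oriented manifold of positive dimension is oriented bordant to the total space of a split $\mathbb{CP}^2$-bundle over a closed oriented manifold. In particular, it is bordant to the total space of a $\mathbb{CP}^2$-bundle with structure group $PU(3)\rtimes\mathbb Z_2$.*

**Previous work.** The second sentence is the main theorem of Führing [F, Theorem 1.1], and his is the only earlier proof I know. It follows Stolz's work on $\mathbb{HP}^2$-bundles [Sz]. It realises the bundle transfer as a map of spectra, proves a splitting of comodules over the dual Steenrod algebra, and shows that an Adams spectral sequence collapses. A separate computation of Pontryagin numbers treats $\Omega_*/\mathrm{Tor}$.

**What is new.** We prove directly that every oriented total space of a split $\mathbb{CP}^n$-bundle, $n\ge2$, is bordant to a split $\mathbb{CP}^2$-bundle (Corollary 3). This one geometric statement handles both the torsion and the torsion-free part of $\Omega_*$. It also gives the smaller structure group in Theorem 1.

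**What is quoted.** We use the classical generators of $\Omega_*$ due to Milnor, Novikov, Dold and Wall, stated as Theorems A and B below. Their fibres are projective spaces of unbounded dimension. Theorem A is the usual consequence of Milnor's criterion, on which [F] also relies. Wall's Theorem B is not used in [F], so the appendix includes its short derivation from basic bordism theory. No result of [F] is used. The deduction of Theorem 1 from Theorems A and B involves no characteristic numbers, Steenrod operations or spectral sequences.

**Credit for the ingredients.** The same generators were used to study scalar curvature by Gromov and Lawson [GL] and by Ebert and Wiemeler [EW, §6]. The latter also use the standard splitting principle (Lemma 4). The bordism in Lemma 2 is a fibrewise, conjugation-equivariant case of the classical fixed-point bordism for semifree actions; compare [CF, KU]. Related toric bordisms appear in [Sa, So].

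## 2. Lowering the dimension of the fibre

**Lemma 2.** *Let $p,q\ge1$ and $n=p+q-1$. Let $M$ be the total space of a split $\mathbb{CP}^n$-bundle, and suppose $M$ is oriented. Then
$$[M]=[M']+[M'']\quad\text{in }\Omega_*,$$
where $M'$ and $M''$ are oriented total spaces of a split $\mathbb{CP}^p$-bundle and a split $\mathbb{CP}^q$-bundle.*

*Proof.* Write $G=G_n$ and $M=P\times_G\mathbb{CP}^n$, with base $B$. Put
$$N=\bigl\{(u,v,w)\in\mathbb C^p\times\mathbb C^q\times\mathbb C:\ |u|^2+|v|^2+|w|^2=3,\ \ |u|^2,|v|^2,|w|^2\le2\bigr\}.$$
This is a compact orientable manifold. Its boundary consists of the three disjoint faces $|u|^2=2$, $|v|^2=2$ and $|w|^2=2$. It is connected, since polar coordinates exhibit it as a continuous image of (a hexagon) $\times\,S^{2p-1}\times S^{2q-1}\times S^1$.

The torus $S^1\times S^1$ acts on $N$ by
$$(a,b)\cdot(u,v,w)=(au,\ bv,\ a\bar b\,w).$$
At most one of $u,v,w$ vanishes at any point of $N$, so the action is free. Hence $W=N/(S^1\times S^1)$ is a compact, connected, orientable manifold. Call its three faces $W_u$, $W_v$ and $W_w$.

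Let $G$ act on $N$ as follows. Diagonal matrices act on $(u,v)\in\mathbb C^{n+1}$ and fix $w$. Conjugation conjugates all of $u,v,w$. This action normalises each of the two circles, so it descends to $W$. The required bordism is
$$P\times_G W.$$
We identify its three boundary pieces and then orient it.

*The face $W_w$.* Each orbit has a representative with $w=\sqrt2$. It is unique up to the circle $a=b$, which acts by scalars on the unit vector $(u,v)$. So $(u,v,w)\mapsto[u:wv]$ induces a diffeomorphism $W_w\cong\mathbb{CP}^n$. It is $G$-equivariant, and therefore $P\times_GW_w=M$.

*The face $W_v$.* The corresponding face of $N$ is the product of the sphere $S=\{v:|v|^2=2\}$ and the unit sphere in the variables $(u,w)$. Dividing by the first circle gives $S\times\mathbb{CP}^p$, with coordinates $(v,[u:w])$.

The second circle and $G$ form a group $H=S^1\rtimes G$, which acts on each of these two factors separately. It acts on $(u,w)\in\mathbb C^{p+1}$ by diagonal matrices and conjugation, that is, through a homomorphism $H\to G_p$. Let $H$ act on $P$ through $G$. Then $H$ acts freely on $P\times S$, because $G$ acts freely on $P$ and $S^1$ acts freely on $S$. Therefore
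$$M':=P\times_GW_v=(P\times S)\times_H\mathbb{CP}^p$$
is a split $\mathbb{CP}^p$-bundle over the closed manifold $(P\times S)/H$.

*The face $W_u$.* Exchange $u$ with $v$, $a$ with $b$, and $w$ with $\bar w$. The same argument shows that $M'':=P\times_GW_u$ is a split $\mathbb{CP}^q$-bundle.

*Orientation.* Let $U\subset B$ be a small open ball. Since $W$ is connected and orientable, exactly one orientation of $U\times W$ induces the given orientation on its boundary piece $U\times W_w=M|_U$. By uniqueness, these local orientations agree on overlaps, so they orient $P\times_GW$. Give $M'$ and $M''$ the opposites of their boundary orientations. ∎

Let $I_d\subset\Omega_d$ be the set of classes represented by oriented total spaces of split $\mathbb{CP}^2$-bundles. Such total spaces are closed under disjoint union, reversal of orientation, and product with a closed oriented manifold. Hence $I=\bigoplus_d I_d$ is an ideal.

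**Corollary 3.** *For $n\ge2$, every oriented total space of a split $\mathbb{CP}^n$-bundle represents an element of $I$.*

*Proof.* Induct on $n$. For $n\ge3$, apply Lemma 2 with $p=n-1$ and $q=2$. ∎

## 3. The classical generators

For $i\le j$, the Milnor hypersurface is
$$H_{i,j}=\{([x],[y])\in\mathbb{CP}^i\times\mathbb{CP}^j:\ x_0y_0+\dots+x_iy_i=0\}.$$
It is the projectivisation of a complex vector bundle of rank $j$ over $\mathbb{CP}^i$.

**Theorem A** (Milnor, Novikov [M, N]; see [St, Ch. IX]). *The ring $\Omega_*/\mathrm{Tor}$ is generated by the $\mathbb{CP}^{2k}$ with $k\ge1$ and the $H_{i,j}$ with $2\le i<j$ and $i+j$ odd.*

Let $\sigma$ generate $H^1(S^1;\mathbb F_2)$. Let $\mathcal W_*\subset\mathfrak N_*$ be the subring of classes of manifolds $X$ that admit a smooth map $f\colon X\to S^1$ with $w_1(X)=f^*\sigma$. Wall's homomorphism
$$\partial\colon\mathcal W_d\to\Omega_{d-1}$$
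sends $[X]$ to the class of a regular fibre of $f$, suitably oriented. The orientation rule will not matter, since Corollary 3 allows any orientation.

The Dold manifold [D] is
$$D(m,n)=(S^m\times\mathbb{CP}^n)/\bigl((x,z)\sim(-x,\bar z)\bigr).$$
A reflection of $S^m$ induces involutions of $D(m,n)$ and of $\mathbb{RP}^m$. Let $Q(m,n)$ and $R(m)$ be their respective mapping tori. We call the following manifolds **blocks**:
$$\mathbb{CP}^{2^r},\qquad D(2^r-1,\,2^rs),\qquad Q(2^r-1,\,2^rs)\qquad(r,s\ge1).$$

**Theorem B** (Wall [W]). *(a) $\mathcal W_*$ is the polynomial $\mathbb F_2$-algebra on the blocks. (b) The image of $\partial$ is the torsion subgroup of $\Omega_*$.*

We need only the following property of the blocks.

> $(*)$ Each block is a split $\mathbb{CP}^n$-bundle with $n\ge2$, and its class $w_1$ is induced by a map from the base to $S^1$.

Indeed, the bases are a point, $\mathbb{RP}^m$ and $R(m)$, and the transition functions are the identity or conjugation. Since $m$ is odd and $n$ is even, the first two kinds of block are orientable, so a constant map works. The reflection reverses the orientation of $D(m,n)$, so for $Q(m,n)$ the projection $R(m)\to S^1$ works.

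For the Milnor hypersurfaces we use the splitting principle.

**Lemma 4.** *Let $E$ be a complex vector bundle of rank $j$ over a closed oriented manifold $B$. Then its projectivisation $\mathbb P(E)$ is oriented bordant to a split $\mathbb{CP}^{j-1}$-bundle.*

*Proof.* Give $Y=BU(j)$ its usual cell structure, which has only even-dimensional cells. For a multi-index $\alpha$, let
$$g_\alpha\colon C_\alpha=\mathbb{CP}^{\alpha_1}\times\dots\times\mathbb{CP}^{\alpha_j}\to Y$$
be a cellular map classifying the sum of the $j$ tautological line bundles. The classes $g_{\alpha*}[C_\alpha]$ span $H_*(Y;\mathbb Z)$. This is dual to the fact that the symmetric polynomials $H^*(Y;\mathbb Z)$ form a direct summand of $H^*((\mathbb{CP}^\infty)^j;\mathbb Z)$.

For the skeleta of $Y$ we have
$$\Omega_d(Y^{2k},Y^{2k-2})\cong\Omega_{d-2k}\otimes H_{2k}(Y;\mathbb Z).$$
So from any class in $\Omega_d(Y^{2k})$ we can subtract an $\Omega_*$-linear combination of the $[C_\alpha,g_\alpha]$ with $|\alpha|=k$, leaving a class that comes from $Y^{2k-2}$. By induction on $k$, the $[C_\alpha,g_\alpha]$ generate the $\Omega_*$-module $\Omega_*(Y)$.

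Hence $(B,E)$ is bordant to a pair $(B',E')$ in which $E'$ is a sum of line bundles. Projectivise the vector bundle over this bordism. ∎

## 4. Proof of Theorem 1

*The torsion lies in $I$.* By Theorem B, every torsion class is a sum of classes $\partial[X]$, where $X=X_1\times\dots\times X_k$ is a product of $k\ge1$ blocks. Let $B_1$ be the base of $X_1$. By $(*)$, $X$ is a split $\mathbb{CP}^n$-bundle, with $n\ge2$, over
$$B=B_1\times X_2\times\dots\times X_k.$$
Multiplying the circle-valued maps of the factors gives a map $h\colon B\to S^1$, and the composite $X\to B\to S^1$ induces $w_1(X)$. Thus $\partial[X]$ is represented by the restriction of the bundle $X\to B$ to a regular fibre of $h$. This restriction is again a split $\mathbb{CP}^n$-bundle, so $\partial[X]\in I$ by Corollary 3.

*Every class of positive degree lies in $I$.* Each generator in Theorem A is the projectivisation of a complex vector bundle of rank at least $3$. It lies in $I$ by Lemma 4 and Corollary 3. Every class of positive degree is a torsion class plus a polynomial in these generators without constant term. Since $I$ is an ideal, $I_d=\Omega_d$ for all $d>0$.

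Finally, $G_2$ acts on $\mathbb{CP}^2$ through $PU(3)\rtimes\mathbb Z_2$ and preserves its orientation. So an orientation of the total space of a split $\mathbb{CP}^2$-bundle determines an orientation of the base. ∎

## 5. A remark on the structure group

Theorem 1 shows that the total-space map $\Omega_{d-4}(B\Gamma)\to\Omega_d$ is onto for $d>0$ when $\Gamma$ is $U(3)\rtimes\mathbb Z_2$ or $PU(3)\rtimes\mathbb Z_2$. The auxiliary statement [F, Theorem 1.3] asserts this for $\Gamma=SU(3)\rtimes\mathbb Z_2$, although the bundles constructed in [F, §8] have group $U(3)$.

That variant follows from Theorem 1 after inverting $3$. Indeed, $B(SU(3)\rtimes\mathbb Z_2)\to B(PU(3)\rtimes\mathbb Z_2)$ has fibre $B\mathbb Z_3$, so it induces an isomorphism on $\Omega_*(-)[1/3]$. In particular, the image contains all the torsion.

The variant fails integrally. Let $E$ be an $SU(3)$-bundle over a closed oriented $4$-manifold, with Chern roots $x_i$. The hyperplane class $x$ on $\mathbb P(E)$ satisfies $x^3=-c_2x$. So, rationally,
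$$(p_1^2-2p_2)(\mathbb P(E))=\sum_i(x+x_i)^4=3x^4-12c_2x^2=-15c_2x^2.$$
Passing to a double cover shows that the number $p_1^2-2p_2$ is divisible by $3$ for every $8$-dimensional total space with group $SU(3)\rtimes\mathbb Z_2$. On $\mathbb{CP}^4$ it equals $5$. This does not affect the main theorem of [F].

## Appendix. A derivation of Theorem B

This is essentially Wall's argument, and a reader who accepts Theorem B can skip it. It uses three basic facts.

1. $\mathfrak N_*$ is a polynomial $\mathbb F_2$-algebra with one generator in each dimension $d\ne2^k-1$, and it is detected by Stiefel–Whitney numbers. Any manifolds with nonzero mod $2$ power-sum number $s_d$ serve as generators, for example $\mathbb{RP}^d$ for even $d$. Also $[\mathbb{CP}^d]=[\mathbb{RP}^d]^2$. See [T, St].

2. Each $\Omega_d$ is finitely generated and has no odd torsion. The ring $\Omega_*\otimes\mathbb Q$ is polynomial with one generator in each dimension $4k>0$. See [T, M].

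3. With $\rho$ the forgetful map, there are exact sequences
$$\Omega_d\xrightarrow{2}\Omega_d\xrightarrow{\rho}\mathcal W_d\xrightarrow{\partial}\Omega_{d-1}\xrightarrow{2}\Omega_{d-1},\qquad 0\to\mathcal W_d\to\mathfrak N_d\to\mathfrak N_{d-2}\to0.$$
These have proofs that do not depend on the structure of $\Omega_*$. See [A] and [St, Chs. VIII–IX].

*Proof of (a).* Let $X$ be a block $D(m,n)$ or $Q(m,n)$, with $m=2^r-1$ and $n=2^rs$. Its base $B$ has dimension $b=m$ or $b=m+1$. Put $d=b+2n$. Cohomology has $\mathbb F_2$ coefficients.

Let $c\in H^1(B)$ classify the antipodal double cover. Then $c^b\neq0$. This is clear for $\mathbb{RP}^m$. The manifold $R(m)$ is the real projectivisation of (Möbius bundle) $\oplus\,\mathbb R^m$ over $S^1$, so there $c^{m+1}=\sigma c^m\ne0$.

The hyperplane bundle of $\mathbb{CP}^n$, with its conjugation, gives a real plane bundle $\eta$ over $X$. We have $w(\eta)=1+c+e$, where $e$ restricts to the generator of $H^2(\mathbb{CP}^n)$. By the Euler sequence, $(n+1)\eta$ is the sum of the vertical tangent bundle, a trivial real line bundle, and a real line bundle from $B$. Hence $e^{n+1}=0$. Since $n$ is even and $d>b$, we also get $s_d(TX)=s_d(\eta)$.

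Newton's recursion $s_k=cs_{k-1}+es_{k-2}$, with $s_0=0$ and $s_1=c$, gives
$$s_d(\eta)=\sum_{0\le 2l<d}\binom{d-l-1}{l}c^{d-2l}e^l=\binom{n+b-1}{n}c^be^n.$$
The last coefficient is odd because $2^r$ divides $n$ and $0\le b-1<2^r$. So $s_d[X]\ne0$.

The dimensions of these blocks run once through all positive integers not of the form $2^k$ or $2^k-1$. By Fact 1, they and the $\mathbb{RP}^{2^r}$, $r\ge1$, are polynomial generators of $\mathfrak N_*$. The blocks of all three kinds therefore generate a polynomial subalgebra of $\mathcal W_*$ with one generator in each dimension $d\ne2,\,2^k-1$. In degree $d$ this subalgebra has dimension $\dim\mathfrak N_d-\dim\mathfrak N_{d-2}$. By Fact 3 it is all of $\mathcal W_*$.

*Proof of (b).* Put $\delta=\rho\partial$. A regular fibre of $f\colon X\to S^1$ is dual to $w_1$ and has trivial normal bundle. So $y[\delta X]=(w_1y)[X]$ for every polynomial $y$ in the Stiefel–Whitney classes. It follows that $\delta$ is a derivation.

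This derivation sends $Q(m,n)$ to $D(m,n)$ and kills the other blocks. Hence $H(\mathcal W_*,\delta)$ is polynomial on the $Q(m,n)^2$ and the $\mathbb{CP}^{2^r}$, which give one generator in each dimension $4k>0$. By Fact 2,
$$\dim H_d(\mathcal W_*,\delta)=\operatorname{rank}\Omega_d.$$

By Fact 3, the image of $\partial$ in $\Omega_d$ is $A=\{x:2x=0\}$, and $\rho$ embeds $\Omega_d/(2\Omega_d+A)$ in $H_d(\mathcal W_*,\delta)$. A cyclic summand of $\Omega_d$ of order $2^l\ge4$ would make the dimension of this quotient exceed $\operatorname{rank}\Omega_d$. So there is no such summand. As there is no odd torsion, $A$ is the whole torsion subgroup. ∎
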